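\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\muhom}{\mu\mathit{hom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Augmented Legendrian surfaces with two Reeb chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

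\begin{abstract}
We consider Legendrian surfaces in $J^1M$, for $M$ a closed oriented surface, equipped with microlocal rank one sheaves. When $M$ has genus at least two, we show that a generic local system of any rank $r$ is the monodromy of such a surface with only two Reeb chords. Thus the degree of an augmented exact Lagrangian in a cotangent bundle is not bounded in terms of its number of double points. The least possible number of chords is $r(r-1)$ over the sphere, $r-1$ over the torus and, among Legendrian weaves, $\min(r-1,2)$ in higher genus. We apply the construction to obtain a nonabelianization map of degree $r$ for the $GL(r,\C)$ character variety of a closed surface.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we study how many Reeb chords an augmented Legendrian surface must have in order to realize a given monodromy. Here, an augmented Legendrian is a closed Legendrian $\Lambda\subset J^1M$ together with a sheaf $F$ on $M\times\R$ that has microlocal rank one along $\Lambda$ and vanishes below the front. Above the front $F$ is a local system on $M$, the {\it monodromy}. Projecting to $T^*M$ turns $\Lambda$ into an exact Lagrangian immersion with one double point for each Reeb chord, and one thinks of the monodromy as the object that this immersion defines in the Fukaya category.

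Two extreme cases are understood. If there are no Reeb chords, then the monodromy has rank one and $\Lambda\to M$ is a homotopy equivalence; see \cite{FSS, Nad, Ab, Kr, Gui}. If any number of chords is allowed and $\dim M=2$, then every representation of $\pi_1(M)$ occurs. This was deduced by Pan and Rutherford \cite{PR} from their cobordism classification in $J^1S^1$. The range in between is of interest because exact Lagrangian immersions with few double points can be either flexible \cite{EEMS} or rigid \cite{ES}, and because augmentations are known to force double points, cf. \cite{EES, Li}. One might expect the theorem on embedded Lagrangians to have a quantitative form, in which the rank of the monodromy is bounded by a function of the number of double points. Our main result shows that such a bound already fails for two double points.

\begin{remark}
In \cite{PR}, augmentations are encoded by Morse complex families. We use sheaves instead; see \cite{NRSSZ, RS} for comparisons of sheaves with augmentations. All statements and proofs below concern sheaves. Coefficients lie in an arbitrary field $\F$, except that we take $\F=\C$ when speaking of generic representations.
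\end{remark}

To state the results, let $M$ be a closed, connected, oriented surface of genus $g$, and write $\Pi=\pi_1(M)$. Reeb chords are always assumed to be non-degenerate. The surfaces that we construct are {\it Legendrian weaves}, i.e. branched covers of $M$ whose fronts have $D_4^-$ singularities at the branch points, cf. \cite{TZ, CZ}.

\begin{theorem}\label{thm:two}
Let $g\geq 2$ and $r\geq 2$. There is a connected Legendrian weave $\Lambda_r\subset J^1M$ such that
\begin{itemize}
\item $\Lambda_r$ has $r$ sheets and genus $r^2(g-1)+1$,
\item $\Lambda_r$ has exactly two Reeb chords, and
\item every representation in a Zariski open, dense subset of $\Hom(\Pi,GL(r,\C))$ is the monodromy of an augmented Legendrian $(\Lambda_r,F)$.
\end{itemize}
Moreover, this subset contains all Hitchin representations.
\end{theorem}

\noindent The genus is that of a spectral curve of degree $r$, and the two double points have opposite signs. Examples with four chords and arbitrary rank follow in all higher dimensions; see Corollary \ref{cor:higher}.

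Over the sphere and the torus the rank does control the number of chords, and we find the exact bounds. For $r\geq1$ put
\[
c_g(r)=\begin{cases} r(r-1), & g=0,\\ r-1, & g=1,\\ \min(r-1,2), & g\geq 2.\end{cases}
\]

\begin{theorem}\label{thm:min}
Let $g\geq0$ and $r\geq 1$.
\begin{enumerate}
\item There is a weave with $c_g(r)$ Reeb chords that realizes every representation in a Zariski open, dense subset of $\Hom(\Pi,GL(r,\C))$ as a monodromy.
\item Every augmented weave of rank $r$ has at least $c_g(r)$ Reeb chords. When $g\leq 1$ or $r\leq 2$, so does every augmented Legendrian of rank $r$.
\end{enumerate}
\end{theorem}

\noindent For $g\geq2$ and $r\geq3$, we do not know whether an augmented Legendrian that is not a weave can have a single chord. Some condition on the representation is needed in (1), since the trivial one requires $r(r-1)$ chords in every genus; see Proposition \ref{prop:end}.

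As an application, we show that $\Lambda_r$ serves as an exact spectral curve for the closed surface $M$. Let $\mathcal{M}$ be the variety of conjugacy classes of irreducible representations $\Phi:\Pi\to GL(r,\C)$. The construction of $\Lambda_r$ involves a non-separating curve $\gamma$, and we let $\widehat{\mathcal{M}}$ be the variety of classes of pairs $(\Phi,P)$ such that $\Phi(\gamma)$ has distinct eigenvalues and $P$ is one of its eigenlines.

\begin{theorem}\label{thm:ab}
For $g,r\geq2$, microlocal monodromy defines a birational map $\widehat{\mathcal{M}}\dashrightarrow H^1(\Lambda_r;\C^*)$. Its inverse gives a dominant rational map $H^1(\Lambda_r;\C^*)\dashrightarrow\mathcal{M}$ of degree $r$.
\end{theorem}

For punctured surfaces, maps of this kind go back to \cite{FG, GMN}, and they are induced by embedded Lagrangians \cite{CN}. On a closed surface the customary method is to choose full invariant flags along a system of closed curves, cf. \cite{BD, HN}, whereas we use one line along one curve. See also \cite{Betti} for a recent treatment of $SL(2,\C)$ by way of quadratic differentials.

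Our weaves are built from higher order Voronoi diagrams. Such diagrams are related to plabic graphs in \cite{BMM}, and spectral covers of punctured surfaces are built from bipartite graphs in \cite{Gon}. The case $r=2$ of Theorem \ref{thm:min} (1) is essentially contained in the work of Treumann and Zaslow \cite{TZ}. Our lower bounds use the action filtration for sheaves as developed in \cite{Ike, Li}, and they borrow from \cite{Ab} the idea of twisting by local systems of infinite rank.

\medskip

We proceed in the following order. Section \ref{sec:background} reviews augmented Legendrians, weaves, and the action filtration. Section \ref{sec:constructions} gives the Voronoi construction. Section \ref{sec:lower} proves Theorem \ref{thm:min} (2), and Section \ref{sec:computation} proves Theorems \ref{thm:two} and \ref{thm:min} (1). Theorem \ref{thm:ab} is established in Section \ref{sec:ab}.

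\section{Augmented Legendrian surfaces and weaves}\label{sec:background}

This section fixes conventions and collects the facts from microlocal sheaf theory that we use. The general reference is \cite{KS}.

\subsection{Sheaves and monodromy}

We embed $J^1M$ into the cosphere bundle of $M\times\R$ by sending $(x,y,z)$ to the covector $y\,dx-dz$ at $(x,z)$, and we call $y$ the {\bf slope} and $z$ the {\bf height}. Legendrians $\Lambda\subset J^1M$ are closed and embedded, and their Reeb chords are non-degenerate. We write $c(\Lambda)$ for the number of chords.

\begin{definition}
An {\bf augmented Legendrian} is a pair $(\Lambda,F)$ where $F\in D^b(M\times\R;\F)$ vanishes for $z\ll0$, has microsupport at infinity equal to $\Lambda$, and has $1$-dimensional microstalks. Its {\bf monodromy} $L_F$ is the restriction of $F$ to $M\times\{z\}$ for $z\gg0$. We say $(\Lambda,F)$ has {\bf rank $r$} if $L_F$ is a local system of rank $r$ in degree $0$.
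\end{definition}

For instance, $\F_{\{z>f\}}$ augments the $1$-jet of a function $f$. The degree of the microstalk is a Maslov potential. Its parity orients $\Lambda$, and with this orientation the degree of $\Lambda\to M$ is the Euler characteristic of the stalk of $L_F$. Writing $\bL_F$ for the pullback of $L_F$ to $M\times\R$, there is a canonical map $F\to\bL_F$, and we define $F^\perp$ by the triangle
\begin{equation}\label{eq:perp}
F\to\bL_F\to F^\perp\xrightarrow{+1}.
\end{equation}

\subsection{Weaves}\label{sec:weaves}

A Legendrian surface is a {\bf weave} if each of its points has a neighborhood whose front is either the graph of a smooth function or is given by
\[
z=f(w)\pm\re w^{3/2},
\]
with $f$ smooth and $w$ a smooth $\C$-valued coordinate on $M$. Then $\Lambda\to M$ is a branched cover, and the tangent plane at a branch point is the cotangent fiber. We count a branch point as two sheets, and we list the heights of the sheets as $h_1\leq\dots\leq h_r$.

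The following sheaves have microlocal rank one along these two local fronts, and no other microsupport at infinity; see \cite{TZ, CZ}.
\begin{enumerate}
\item[(W1)] The sheaf $\F_{\{z>f\}}$.
\item[(W2)] A subsheaf of the constant sheaf $\F^2$ that is $0$ below the front $z=f\pm\re w^{3/2}$, is $\F^2$ above it, and is given by three distinct lines in the three regions between the sheets. On the front, the stalk is that of the region below.
\end{enumerate}

\begin{lemma}\label{lem:flag}
Let $(\Lambda,F)$ be a connected augmented weave of rank $r\geq 1$. Then $\Lambda$ has $r$ sheets, and on $\{h_j<z<h_{j+1}\}$ the sheaf $F$ is a rank $j$ local subsystem of $\bL_F$. Where exactly two smooth sheets cross, the subspaces in the two regions between them are different.
\end{lemma}

\begin{proof}
The degree of the microstalk is constant on the complement of the branch points, which is connected. Over a generic point of $M$, the complex $L_F$ is therefore filtered with $1$-dimensional quotients lying in a single degree, and this degree must be $0$. The last statement is the crossing condition of \cite[Section 3]{STZ}.
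\end{proof}

\subsection{The action filtration}

Let $(\Lambda,F)$ and $(\Lambda',F')$ be augmented Legendrians such that $\Lambda$ and $\Lambda'$ are unions of components of one Legendrian. Let $E$ be a local system on $M$, possibly of infinite rank, and put $G=F'\otimes E$. Denote by $T_aG$ the pullback of $G$ under $z\mapsto z+a$. There are natural maps $T_aG\to T_bG\to\bL_G$ for $a\leq b$, and we set
\[
C_a(F,G)=\RHom(F,T_aG).
\]
An {\bf oriented chord} is a pair of distinct points $(p,q)\in\Lambda\times\Lambda'$ with the same image in $T^*M$. Its {\bf action} is $z(q)-z(p)$.

\begin{proposition}[cf. \cite{Ike, Li}]\label{prop:action}
Oriented chords have degrees $d(p,q)\in\Z$, independent of $E$, such that the following hold.
\begin{enumerate}
\item For $a\ll0$ we have $C_a=0$. For $a\gg0$ we have $C_a=C_\infty:=R\Gamma(M;\sHom(L_F,L_G))$.
\item Suppose $a<b$ are not actions of oriented chords, and that $a\geq0$ or $b<0$. Then the cone of $C_a\to C_b$ is an iterated extension of complexes $E_x[-d(p,q)]$, one for each oriented chord with action in $(a,b)$.
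\item For small $\epsilon>0$ there is a triangle
\[
C_{-\epsilon}\to C_0\to R\Gamma(\Lambda\cap\Lambda';\muhom(F,G))\xrightarrow{+1},
\]
where $\muhom(F,G)$ is the local system of maps between microstalks.
\item If $p$ and $q$ lie on smooth sheets $z_p$ and $z_q$ with microstalks in degrees $m_p$ and $m_q$, then $d(p,q)=m_q-m_p+\operatorname{ind}(z_p-z_q)$. When $F=F'$, we always have $d(p,q)+d(q,p)=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $a\ll0$ we may replace $F$ with $\bL_F$, and the pushforward of $T_aG$ to $M$ vanishes. For $a\gg0$ we may replace $T_aG$ with $\bL_G$. This gives (1).

Statements (2) and (3) are the microlocal Morse lemma and the Sato--Sabloff triangle; see \cite[Sections 4 and 6]{Li}. That reference uses compactly supported sheaves with perfect stalks, and we reduce to this case as follows. Cutting off $F$ to $\{z\leq Z\}$ and $G$ to $\{z\leq Z'\}$ with $Z\gg Z'\gg0$ does not change $C_a$ for $a$ in a given bounded interval, and it creates no chords with action in that interval. Moreover, $R\sHom(F,T_aF'\otimes E)=R\sHom(F,T_aF')\otimes E$ since $F$ has perfect stalks, and tensoring with $E$ simply tensors each Morse group with a stalk of $E$.

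The first formula in (4) is the local calculation of \cite[Proposition 6.1]{Li}. [For two sheaves of type (W1), the cone in (2) is the cohomology of the pair $(\{z_q-z_p>a\},\{z_q-z_p>b\})$.] It implies the second formula, because a small Legendrian isotopy moves the endpoints of all chords onto smooth sheets, and $F$ follows the isotopy by \cite{GKS}.
\end{proof}

We will often use the complex
\[
Q(F,G)=\RHom(F,G^\perp)=\operatorname{Cone}(C_0\to C_\infty).
\]
By (2), it is built from the oriented chords of positive action.

\section{Constructions of augmented weaves}\label{sec:constructions}

The idea of this section is the following. Place a $\Pi$-invariant collection of sites in the universal cover $\widetilde M$, and attach to each site a line in $\F^r$. At a point $x$, list the sites in order of their distance from $x$. The first $r$ lines then span a flag, and the first $r$ distances are the heights of a front. Section \ref{sec:sites} isolates the properties of the distance functions that we need, and Section \ref{sec:smoothing} smooths the front without creating chords.

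\subsection{Systems of sites}\label{sec:sites}

Fix $r\geq2$.

\begin{definition}
A {\bf system of sites} consists of a transitive $\Pi$-set $I$ and a $\Pi$-equivariant family of smooth functions $f_i:U_i\to\R$, $i\in I$, on open subsets of $\widetilde M$, such that:
\begin{enumerate}
\item[(S1)] At each $x$, the values $f_i(x)$ have $r$ smallest members $f_{(1)}(x)\leq\dots\leq f_{(r)}(x)$, counted with multiplicity.
\item[(S2)] The sets $K_i=\{x\in U_i\,|\,f_i(x)\leq f_{(r)}(x)\}$ are closed in $\widetilde M$ and form a locally finite family.
\end{enumerate}
The {\bf active} and {\bf top} indices at $x$ are
\[
A(x)=\{i\,|\,x\in K_i\},\qquad T(x)=\{i\in A(x)\,|\,f_i(x)=f_{(r)}(x)\}.
\]
\end{definition}

By (S2), for $x'$ near $x$ we have $A(x')\subset A(x)$. Hence the $f_{(j)}$ are continuous, and $T(x')\subset T(x)$ as well.

Let $D\subset M$ be a compact subsurface over which $f_{(1)}<f_{(2)}$. It will contain all of the Reeb chords. Define $A^\circ(x)$ by deleting the lowest index from $A(x)$ if $x$ lies over the interior of $D$, and put $A^\circ(x)=A(x)$ otherwise.

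\begin{definition}
The system is {\bf convex relative to $D$} if, for all $x$,
\begin{enumerate}
\item[(V1)] the covectors $df_i(x)$, $i\in A^\circ(x)$, are distinct, and
\item[(V2)] for $i\in A^\circ(x)$, the covector $df_i(x)$ is not in the convex hull of $\{df_j(x)\,|\,j\in T(x),\,j\neq i\}$.
\end{enumerate}
It is {\bf generic} if $|T(x)|\leq3$ whenever $|A(x)|>r$.
\end{definition}

\begin{lemma}\label{lem:generic}
A system that is convex relative to $D$ can be made generic by a $C^1$-small perturbation that preserves convexity and leaves the lowest function unchanged near $D$. In addition, we can arrange $|A(x_0)|=r$ at a given point $x_0$. Alternatively, if the system is already generic near $D$, we can leave all of the functions unchanged near $D$.
\end{lemma}

\begin{proof}
Shrink $U_i$ equivariantly to a neighborhood of $K_i$ that is relatively compact modulo the stabilizer of $i$. On its boundary $f_i-f_{(r)}$ has a positive lower bound, so (S1) and (S2) survive small perturbations. The sets $A^\circ(x)$ and $T(x)$ can only shrink when $x$ and the $f_i$ move slightly, so (V1) and (V2) survive by compactness of $M$. Finally, an equivariant perturbation is a function on the surface $(\bigsqcup U_i)/\Pi$, and different indices at the same $x$ give different points of this surface. Multijet transversality therefore removes all coincidences of four values, and all coincidences over $x_0$.
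\end{proof}

Given a representation $\Phi:\Pi\to GL(V)$ with $\dim V=r$, a family of lines $P_i\subset V$, $i\in I$, is a {\bf spanning family} if $P_{\sigma i}=\Phi(\sigma)P_i$ for $\sigma\in\Pi$ and, for every $x$, any $r$ of the lines indexed by $A(x)$ span $V$. By (S2), the second requirement is the non-vanishing of finitely many determinants.

\subsection{The Voronoi weave}\label{sec:smoothing}

Consider a generic system that is convex relative to $D$, and let $Y\subset M$ be the image of $\{x\,|\,|A(x)|>r\}$. Over $Y$ the covectors $df_j(x)$, $j\in T(x)$, are affinely independent by (V2). Thus $Y$ is a trivalent graph, and its points are of three kinds.
\begin{itemize}
\item On an {\bf edge}, $|T(x)|=2$ and $|A(x)|=r+1$.
\item At a {\bf vertex of type I}, $|T(x)|=3$ and $|A(x)|=r+2$.
\item At a {\bf vertex of type II}, $|T(x)|=3$ and $|A(x)|=r+1$.
\end{itemize}
In the first two cases $f_{(r-1)}<f_{(r)}$, and $f_{(r)}=\min_{j\in T(x)}f_j$ near $x$. Off $Y$, the graphs of the active functions are $r$ smooth sheets.

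\begin{proposition}\label{prop:voronoi}
There is a weave $\Lambda\subset J^1M$ with $r$ sheets having the following properties.
\begin{enumerate}
\item The front of $\Lambda$ is obtained from the graphs of the active functions by modifying the sheets with top indices near $Y$. The new slopes can be taken arbitrarily close to the convex hulls of the sets $\{df_j(x)\,|\,j\in T(x)\}$.
\item Every Reeb chord lies over the interior of $D$ and begins on the lowest sheet.
\item Every spanning family for a representation $\Phi$ determines an augmented Legendrian $(\Lambda,F)$ with monodromy $\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with the heights $h_j=f_{(j)}$ and modify them in two steps.

\medskip

\noindent{\bf Step 1.} Make each vertex $x$ of type II into a branch point.

Let $f$ be the average of the three functions indexed by $T(x)$. By affine independence, there is a coordinate $w=\varrho e^{i\theta}$ centered at $x$ in which these functions are $f+\ell_k$ with
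\[
\ell_k=-\varrho\cos(\theta-2\pi k/3),\qquad k=0,1,2.
\]
The top two heights are $f+\ell_{(1)}$ and $f+\ell_{(2)}$, where $\ell_{(1)}\leq\ell_{(2)}$ are the two smallest of the $\ell_k$. They cross along the rays $\theta=\pi/3+2\pi k/3$, which form the zero set of $\re w^{3/2}$. The upper one has corners along the rays $\theta=2\pi k/3$.

Given small $\varrho_0,\eta>0$, choose a non-decreasing function $\kappa(\varrho)$ that is $0$ near $0$, is $1$ for $\varrho\geq\varrho_0$, and satisfies $\varrho\kappa'\leq\eta$. Choose a cutoff $\chi(\varrho)\geq0$ that is $1$ for $\varrho\leq\varrho_0$ and $0$ for $\varrho\geq2\varrho_0$. For small $\epsilon>0$, redefine
\[
h_{r-1}=f+\kappa\ell_{(1)}-\epsilon\chi\,|\re w^{3/2}|,\qquad
h_r=f+\kappa\ell_{(2)}+\epsilon\chi\,|\re w^{3/2}|.
\]
Near $w=0$ this is the model for a branch point, and the two sheets still continue smoothly into one another across the same three rays.

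At a corner, let us regard every convex combination of the limiting differentials as a slope. We claim that the two modified sheets have no common slope for $w\neq0$. When $\varrho\leq\varrho_0$, the radial derivative of $h_r-h_{r-1}$ is positive off the crossing rays. [The corners are radial, so this derivative is unambiguous there.] On the crossing rays, the one-sided angular derivatives of $h_r-h_{r-1}$ are non-zero. When $\varrho_0\leq\varrho\leq2\varrho_0$, the claim holds for $\epsilon=0$ and hence for small $\epsilon$.

Next, $d(\kappa\ell_k)=\kappa\,d\ell_k+\ell_k\kappa'\,d\varrho$ lies within $\eta$ of the triangle spanned by the $d\ell_k$, since this triangle contains $0$. Thus, for $\varrho_0,\eta,\epsilon$ small, all new slopes are close to the convex hull of $\{df_j(x)\,|\,j\in T(x)\}$. By (V2) they differ from the slopes of the other sheets indexed by $A^\circ(x)$.

\medskip

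\noindent{\bf Step 2.} Round the corners.

The remaining corners are contained in a compact set $Y'\subset Y$ on which $h_{r-1}<h_r$. Near a point $x\in Y'$, the function $h_r$ is the minimum of two or three smooth functions. Let $\partial h_r(x)$ be the convex hull of the differentials of those that attain the minimum at $x$. By (V2) and Step 1, $\partial h_r(x)$ does not contain the slope of any other sheet, apart from the lowest sheet over the interior of $D$.

Mollify $h_r$ in charts along $Y'$, and patch the results with $h_r$ itself using a fixed partition of unity. This produces smoothings $h_r^\nu$ such that, as $\nu\to\infty$,
\begin{equation}\label{eq:approx}
\begin{array}{l}
h_r^\nu\to h_r \mbox{ uniformly, and}\\
\mbox{if $x_\nu\to x$, then all limit points of $dh^\nu_r(x_\nu)$ lie in $\partial h_r(x)$.}
\end{array}
\end{equation}
[Up to an error tending to $0$, the covector $dh_r^\nu(x_\nu)$ is an average of differentials of $h_r$ at points near $x$.] Replace $h_r$ with $h_r^\nu$ for large $\nu$. By compactness and (V1), the only coincidences of slopes are those allowed in (2). These occur between sheets of different heights, so we have an embedded weave $\Lambda$ satisfying (1) and (2).

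\medskip

\noindent{\bf Step 3.} Define the sheaf.

The modifications do not change the sets $\{h_j=h_{j+1}\}$. Define a subsheaf of the constant sheaf $V$ on $\widetilde M\times\R$ as follows. Its stalk is $0$ for $z\leq h_1(x)$ and $V$ for $z>h_r(x)$. For $h_j(x)<z\leq h_{j+1}(x)$, it is the span of the $P_i$ over the $j$ lowest indices at $x$. This sheaf is equivariant, so it descends to a sheaf $F$ on $M\times\R$ with monodromy $\Phi$.

Because any $r$ active lines are independent, near a point of the front other than a branch point $F$ is the direct sum of a constant sheaf and one sheaf (W1) for each sheet through the point. [For a rounded top sheet, use any one of the lines $P_j$ with $j\in T(x)$.] At a branch point, the three lines indexed by $T(x)$ remain distinct modulo the span of the $r-2$ lower lines, so $F$ is the direct sum of a constant sheaf and a sheaf (W2). Thus $(\Lambda,F)$ is an augmented Legendrian.
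\end{proof}

\begin{remark}\label{rem:prescribe}
In Step 2, any smoothings that are defined near $D$ and satisfy (\ref{eq:approx}) may be used in place of the mollifications. Hence we may prescribe the rounding over $D$.
\end{remark}

\section{Lower bounds for the number of Reeb chords}\label{sec:lower}

Here we prove Theorem \ref{thm:min} (2). Over the sphere and the torus, the chords are forced by endomorphisms of the monodromy. In higher genus the monodromy may be irreducible, and we instead examine loops in the complement of the front. The two arguments are combined at the end of the section.

\subsection{Endomorphisms of the monodromy}

\begin{proposition}\label{prop:end}
Let $(\Lambda,F)$ have rank $r$ and monodromy $L$. Then
\[
c(\Lambda)\geq\dim\End(L)-r.
\]
If $g=1$, then also $c(\Lambda)\geq r-1$.
\end{proposition}

\begin{proof}
Suppose first that $F$ is indecomposable. We show that
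\begin{equation}\label{eq:indec}
c(\Lambda)\geq\dim\End(L)-1.
\end{equation}
Apply Proposition \ref{prop:action} with $G=F$. The algebra $H^0C_0=\End(F)$ is finite dimensional and hence local, so its image in $H^0(\Lambda;\F)$, a product of copies of $\F$, is $1$-dimensional. Let $n_+$ (resp. $n_-$) be the number of oriented chords with degree $0$ and positive (resp. negative) action. Then
\[
\dim\End(L)\leq\dim H^0C_0+n_+\leq1+\dim H^0C_{-\epsilon}+n_+\leq1+n_-+n_+.
\]
As $d(p,q)+d(q,p)=2$, each Reeb chord contributes at most once to $n_-+n_+$, and (\ref{eq:indec}) follows.

In general, write $F$ as a sum of indecomposables. Since the microstalks have dimension $1$, the microsupports of the summands are disjoint unions of components of $\Lambda$. Let $(\Lambda_i,F_i)$, $1\leq i\leq m$, be the summands whose monodromies $L_i$ are non-zero, so that $m\leq r$. For $i\neq j$, Proposition \ref{prop:action} shows that for every $E$ of finite, positive rank the number $c_{ij}$ of chords joining $\Lambda_i$ and $\Lambda_j$ satisfies
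\begin{equation}\label{eq:mixed}
c_{ij}\geq\dim H^*(M;\sHom(L_i,L_j)\otimes E)/\operatorname{rank}E.
\end{equation}
Taking $E=\F$ and using Poincar\'e duality gives $c_{ij}\geq\dim\Hom(L_i,L_j)+\dim\Hom(L_j,L_i)$. Together with (\ref{eq:indec}), this yields $c(\Lambda)\geq\dim\End(L)-m$.

Now let $g=1$. Then $\dim\End(L_i)\geq\operatorname{rank}L_i$. [Over $\overline{\F}$, simultaneously diagonalizable pairs are dense among commuting pairs of matrices \cite{MT}, and the dimension of the centralizer is upper semi-continuous.] Taking $E=\sHom(L_j,L_i)$ in (\ref{eq:mixed}) shows that $c_{ij}\geq1$. Therefore $c(\Lambda)\geq r-m+\binom m2\geq r-1$.
\end{proof}

\subsection{Weaves with a single chord}

Call a loop $\gamma$ in $M$ a {\bf gap loop} for a weave if $\gamma$ is not null-homotopic and, for some $1\leq j<r$, we have $h_j<h_{j+1}$ along all of $\gamma$.

\begin{lemma}\label{lem:gap}
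A connected augmented weave of rank $r$ with a gap loop has at least two Reeb chords.
\end{lemma}

\begin{proof}
Write $L=L_F$ and $Q(E)=Q(F,F\otimes E)$. Lift $\gamma$ to a loop in $\{h_j<z<h_{j+1}\}$. By Lemma \ref{lem:flag}, $F$ restricts on this loop to a local subsystem $H\subset L$ with $0\neq H\neq L$. Restriction gives a map, natural in $E$,
\[
H^0Q(E)=\Hom(F,F^\perp\otimes E)\longrightarrow H^0(S^1;\sHom(H,L/H)\otimes E).
\]
Take $E_1=\sHom(L,L)^*$. The coevaluation $L\to L\otimes E_1$ defines a class $\phi\in H^0Q(E_1)$. Its restriction is non-zero, since not every endomorphism of a stalk of $L$ preserves $H$. In particular, some oriented chord of positive action has degree $0$.

Suppose that none has degree $1$. Then $H^1Q(E)=0$ for every $E$. Choose a surjection $E_2\to E_1$ from a free $\F[\Pi]$-module. By the long exact sequence, $\phi$ lifts to $H^0Q(E_2)$. However, $\gamma$ has infinite order in $\Pi$, so $\sHom(H,L/H)\otimes E_2$ is a free $\F[\gamma^{\pm1}]$-module and has no non-zero invariants. Thus $\phi$ restricts to $0$, a contradiction.
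\end{proof}

\begin{lemma}\label{lem:loop}
A connected augmented weave of rank $r\geq3$ with exactly one Reeb chord would have a gap loop.
\end{lemma}

\begin{proof}
For a sheet $p$ over $x$, let $z_p$ and $y_p$ be its height and slope. Over a nearby point $x+w$, the height of this sheet is $z_p+y_p(w)+o(|w|)$. This holds also for the two sheets at a branch point.

\medskip

\noindent{\bf Step 1.} Locate the chord.

Let $s=h_r-h_1$. At a local maximum of $s$ with positive value, every lowest sheet $p$ and every highest sheet $q$ satisfy $y_p=y_q$. So there is only one such local maximum, $x_0$, and $s_0=s(x_0)=\max s$ is the length of the chord. Neither endpoint of the chord is a branch point. [They cannot both be, by transversality. If one were, then $s=s_0+|\re w^{3/2}|+O(|w|^2)$ near $x_0$.] Hence $h_1<h_2$ and $h_{r-1}<h_r$ at $x_0$. It follows that
\[
s_1:=\max_M\,\max(h_r-h_2,\;h_{r-1}-h_1)
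\]
is less than $s_0$, and it is positive as $r\geq3$. On the open set $O=\{s>s_1\}$ we have $h_1<h_2$ and $h_{r-1}<h_r$. Each component of $O$ contains a local maximum of $s$, so $O$ is connected.

\medskip

\noindent{\bf Step 2.} Describe the front at a point $x$ where $s_1$ is attained.

Suppose that $h_r(x)-h_2(x)=s_1$. Let $q$ be a highest sheet over $x$, and let $p,p'$ be any two sheets of height at most $h_2(x)$. Near $x$, at least one of these two sheets has height $\geq h_2$, and so lies within $s_1$ below the sheet $q$. If $z_p<z_{p'}$, then $z_{p'}=h_2(x)$ and this forces $y_q=y_{p'}$. That is impossible, since no chord has length $s_1$. So $z_p=z_{p'}$, and for all $w$
\[
\min\big((y_q-y_p)(w),\,(y_q-y_{p'})(w)\big)\leq0.
\]
Both covectors are non-zero, again because no chord has length $s_1$. Hence they point in opposite directions, i.e. $y_q$ lies strictly between $y_p$ and $y_{p'}$. Three covectors cannot be pairwise opposite. Therefore exactly two sheets $p,p'$ are lowest at $x$, they are smooth and cross transversally, and $s(x)=s_1$.

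Moreover, $h_{r-1}(x)<h_r(x)$. [Otherwise $h_{r-1}(x)-h_1(x)=s_1$ as well, and there are two highest sheets $q,q'$. The same argument, upside down, puts $y_p$ and $y_{p'}$ strictly between $y_q$ and $y_{q'}$, while $y_q$ and $y_{q'}$ are strictly between $y_p$ and $y_{p'}$.]

\medskip

\noindent{\bf Step 3.} Construct the loop.

Choose a short vector $w$ with $(y_q-y_p)(w)>0$. By Step 2, the points $x\pm w$ both lie in $O$, on opposite sides of the crossing arc of $p$ and $p'$. Let $\gamma$ be the segment from $x-w$ to $x+w$ followed by a return path in $O$. Then $h_{r-1}<h_r$ along $\gamma$. The line that $F$ assigns to $\{h_1<z<h_2\}$ is parallel along the return path, while by Lemma \ref{lem:flag} it changes along the segment. Hence $L_F$ has non-trivial holonomy around $\gamma$, and $\gamma$ is a gap loop.

If instead $h_{r-1}(x)-h_1(x)=s_1$, we interchange highest and lowest throughout and use the hyperplane that $F$ assigns to $\{h_{r-1}<z<h_r\}$.
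\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min} (2)]
For $g\leq1$ this is Proposition \ref{prop:end}, since $\dim\End(L)=r^2$ when $g=0$. Let $g\geq2$. Two components of $\Lambda$ with degrees $r_1$ and $r_2$ over $M$ have intersection number $\pm r_1r_2(2g-2)$ in $T^*M$. If $c(\Lambda)=0$, then each component is a closed, embedded exact Lagrangian and has degree $\pm1$ by \cite{Ab, Kr}. So there is one component, and $r=1$. This settles the case $r\leq2$, and it excludes $c(\Lambda)=0$ for $r\geq3$. Finally, the components of a weave have non-zero degrees, so a weave with one chord is connected. By Lemmas \ref{lem:gap} and \ref{lem:loop}, its rank is at most $2$.
\end{proof}

\section{Computation of minimal chord numbers}\label{sec:computation}

We now apply Proposition \ref{prop:voronoi} twice. When the sites are points, we get $r-1$ chords, one from the lowest sheet to each of the others. When the sites are the lifts of a closed curve, the other $r-1$ sheets can be made to form a single annulus along the curve, and two chords suffice. The proofs of Theorems \ref{thm:two} and \ref{thm:min} (1) conclude the section.

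\subsection{Sites at points}

\begin{proposition}\label{prop:points}
For $g\geq1$ and $r\geq2$, there is a system of sites with $I=\Pi$ and a weave with $r-1$ Reeb chords such that every representation with a spanning family is a monodromy of the weave.
\end{proposition}

\begin{proof}
Give $M$ a flat or hyperbolic metric, and fix $x_0\in\widetilde M$. Choose $\delta$ so that the points of $\Pi x_0$ are at least $4\delta$ apart, and let $D$ be the image of the disk of radius $\delta$ about $x_0$. For $\sigma\in\Pi$ put
\[
f_\sigma(x)=\log\operatorname{dist}(x,\sigma x_0),
\]
smoothed near $\sigma x_0$ so that it remains the lowest function there. Away from the smoothing, $df_\sigma(x)$ determines $\sigma x_0$, and its norm is $1/\operatorname{dist}(x,\sigma x_0)$. Thus the covectors with top indices are distinct points of a circle, and the other covectors indexed by $A^\circ(x)$ are distinct points outside of that circle. So the system is convex relative to $D$. Apply Lemma \ref{lem:generic}, arranging that $|A(x_0)|=r$, and then Proposition \ref{prop:voronoi}.

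Over $D$, the upper sheets have slopes of norm less than $1/(2\delta)$, and near $x_0$ they are graphs of smooth functions $z_2,\dots,z_r$. In normal coordinates $w$ at $x_0$, replace the lowest sheet with the graph of $\psi(|w|)$, where $\psi=\log$ on $[2\epsilon,\delta]$, $\psi'\geq1/\delta$ on $[\epsilon,\delta]$, and $\psi'(t)=t/\epsilon^2$ on $[0,\epsilon]$. The sheaves of Proposition \ref{prop:voronoi} are carried along. The Reeb chords are now the solutions of
\[
w=\epsilon^2\nabla z_j(w),\qquad |w|\leq\epsilon,\qquad 2\leq j\leq r.
\]
For small $\epsilon$ the right side is a contraction of the disk, so there is exactly one solution for each $j$, and it is non-degenerate.
\end{proof}

\subsection{Sites along a closed curve}\label{sec:curve}

Assume $g\geq2$ and $r\geq2$. We begin by building $M$ from a cusped hyperbolic surface.

For $v=p/q\in\mathbb{Q}\cup\{\infty\}$ in lowest terms, consider the Busemann function on the upper half plane
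\[
b_v(\tau)=\log\frac{|q\tau-p|^2}{\operatorname{Im}\tau},
\]
i.e. the signed distance to the Ford circle at $v$. These functions are permuted by $PSL(2,\Z)$, and at each point their differentials are distinct unit covectors.

There is a torsion-free subgroup $\Gamma\subset PSL(2,\Z)$ whose quotient $N$ has genus $g-1$ and two cusps, one of them of width $1$. [Take a one-vertex triangulation of the surface of genus $g-1$, open an edge into a bigon, and fill the bigon with one ordinary and one self-folded triangle. The new vertex has valence $1$. Now glue ideal triangles in this pattern without shearing.] Let $n$ be the width of the other cusp. Moving each cusp to $\infty$ by an element of $PSL(2,\Z)$ gives coordinates $\tau$ mod $1$ and $\tau'$ mod $n$ near the two cusps.

For a large constant $R$, remove the sets $\{\operatorname{Im}\tau\geq e^{R+30}\}$ and $\{\operatorname{Im}\tau'\geq e^{R+30}\}$ from $N$, and glue the two ends to each other by
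\[
\tau=t+ie^{R+u},\qquad\tau'=-nt+ie^{R-u},\qquad(t,u)\in\R/\Z\times(-30,30).
\]
The result is a closed oriented surface of genus $g$, which we take to be $M$. The curve $\gamma=\{u=0\}$ is non-separating. The cover $\widetilde M$ is a tree of copies of the truncated upper half plane, overlapping in strips. The set of strips is $I=\Pi/\langle\gamma\rangle$.

A strip $i$ belongs to two of the copies, one on its left and one on its right, and it determines a cusp $v$ of each. Let $U_i$ be the union of these two copies. Outside the strip $i$, let $f_i$ be the corresponding function $b_v$. On the strip $i$, put $f_i=\psi(u)-R$, where $\psi$ is a smooth function, independent of $R$, satisfying
\[
\begin{array}{lll}
\psi=-u \mbox{ for } u\leq-4, \quad & \psi''>0 \mbox{ on } (-4,-2), \quad & \psi'=2 \mbox{ on } [-2,2],\\
\psi'\geq0 \mbox{ for } u\geq2, & \psi=u \mbox{ for } u\geq20. &
\end{array}
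\]
This agrees with $b_\infty$ near both edges of the strip. Let $D=\{-5\leq u\leq-2\}\subset M$.

\begin{lemma}\label{lem:convex}
For large $R$, the $f_i$ form a system of sites that is convex relative to $D$ and generic near $D$.
\end{lemma}

\begin{proof}
Outside the strips, the functions that are defined are the $b_v$ of a single copy. Finitely many of them are active near any point, and (V1) and (V2) hold because their differentials are distinct points of a circle.

On a strip $i$, the function $f_i$ is the lowest one when $R$ is large. The integer cusps of the left and right copies contribute the functions
\begin{align*}
\alpha_k&=R+u+\log\big(1+(t-k)^2e^{-2(R+u)}\big),\\
\beta_k&=R-u+\log\big(1+(nt+k)^2e^{-2(R-u)}\big),
\end{align*}
for $k\in\Z$. Those of the remaining cusps are at least $R+u+\log4$ and $R-u+\log4$ respectively, so they are not active. If $\alpha_k$ is active then $|t-k|\leq r$, and if $\beta_k$ is active then $|nt+k|\leq r$. In these ranges the logarithmic terms tend to $0$ in $C^2$ as $R\to\infty$. In particular, no $\beta_k$ is active for $u\leq-1$, and no $\alpha_k$ is active for $u\geq1$. So no function is active near the boundary of its domain, and (S1) and (S2) hold.

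We claim that, among the active $d\alpha_k$ and $d\beta_k$, none lies in the convex hull of the others. Consider the inner product with $d\alpha_k$ in the hyperbolic metric of the left copy,
\[
\xi_t\,dt+\xi_u\,du\;\longmapsto\; e^{2(R+u)}(\partial_t\alpha_k)\,\xi_t+(\partial_u\alpha_k)\,\xi_u.
\]
It has value $1$ on $d\alpha_k$ and smaller values on the other $d\alpha_l$. Its first coefficient is bounded by $2r$ and its second tends to $1$, so its values on the active $d\beta_l$ tend to $-1$. The argument for $d\beta_k$ is symmetric, and the claim follows.

It remains to treat $df_i=\psi'(u)\,du$ outside the interior of $D$. For $u\leq-4$, all active functions are Busemann functions of the left copy, as in the first paragraph. For $|u|\leq2$, we have $\psi'=2$, while the other active covectors have $du$-components at most $1$. For $u\geq2$, we have $\psi'\geq0$, while the other active covectors have negative $du$-components. Since $i\notin T(x)$, this proves (V1) and (V2). Near $D$ only $f_i$ and the $\alpha_k$ are active, and no three of the $\alpha_k$ agree at a point, so the system is generic there.
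\end{proof}

Apply Lemma \ref{lem:generic}, leaving the system unchanged near $D$.

\begin{proposition}\label{prop:curve}
For large $R$, the weave $\Lambda_r$ of Proposition \ref{prop:voronoi} can be chosen to have exactly two Reeb chords, a maximum and a saddle of the height difference. It is connected and has genus $r^2(g-1)+1$.
\end{proposition}

\begin{proof}
Put $m=(r-1)/2$. Near $D$, the function $\alpha_k$ is active exactly when $|t-k|\leq m$. Therefore the upper $r-1$ sheets form a single annulus, with coordinates $u$ and
\[
s=t-k\in[-m,m]/(-m\sim m).
\]
Its height is $R+u+\log(1+s^2e^{-2(R+u)})$, and it has one corner, along $s=m$. We round the corner by replacing $s^2$ with a smooth function $q(s)$ on the circle that equals $s^2$ outside a small neighborhood of $s=m$, satisfies $0\leq q\leq m^2$ and $|q'|\leq2m$, and has only the critical points $s=0$ and $s=m$, both non-degenerate. As the neighborhood shrinks, these smoothings satisfy (\ref{eq:approx}), so Remark \ref{rem:prescribe} applies.

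By Proposition \ref{prop:voronoi} (2), the Reeb chords are the critical points of the height difference
\[
2R+u+\log\big(1+q(s)e^{-2(R+u)}\big)-\psi(u),\qquad-5<u<-2.
\]
These are the solutions of
\[
s\in\{0,m\},\qquad\psi'(u)=1-\frac{2q(s)}{q(s)+e^{2(R+u)}}.
\]
As $R\to\infty$, the right side tends to $1$ in $C^1$, uniformly in the choice of $q$. The equation $\psi'(u)=1$ has a single solution, and $\psi''>0$ there. So for large $R$ there is exactly one critical point for each of the two values of $s$. The Hessians are diagonal and non-degenerate. We get a saddle at $s=0$ and a maximum at $s=m$.

Orient $\Lambda_r$ as a branched cover of $M$. The two double points have opposite signs, and they join the same two annuli. Any two components of $\Lambda_r$ would thus have intersection number $0$ in $T^*M$, which is impossible as their degrees are positive. So $\Lambda_r$ is connected. The normal bundle of a Lagrangian immersion is its cotangent bundle, so the equation $[\Lambda_r]^2=r^2[M]^2$ becomes $\chi(\Lambda_r)=r^2\chi(M)$. This gives the genus.
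\end{proof}

\begin{example}
When $r=2$, the vertices of type II are the centers of the $4g-4$ ideal triangles of $N$. The Riemann--Hurwitz formula then gives genus $4g-3$, in agreement with the proposition.
\end{example}

\subsection{Existence of spanning families}

We use two standard facts. First, $\Hom(\Pi,GL(r,\C))$ is irreducible; see \cite{MT} for $g=1$ and \cite{RBC} for $g\geq2$. Second, any $r$ distinct points on the Veronese curve $\mathbb{P}^1\to\mathbb{P}(\operatorname{Sym}^{r-1}\C^2)$ are linearly independent.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $\Lambda_r$ from Proposition \ref{prop:curve}. Since $I=\Pi/\langle\gamma\rangle$, an equivariant family of lines is the same thing as an eigenline $P$ of $\Phi(\gamma)$. Let $\mathcal{U}$ be the set of $\Phi$ such that $\Phi(\gamma)$ has distinct eigenvalues and some eigenline gives a spanning family. By Proposition \ref{prop:voronoi} (3), every $\Phi\in\mathcal{U}$ is a monodromy of $\Lambda_r$.

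The spanning condition is Zariski open in $(\Phi,P)$, and $(\Phi,P)\mapsto\Phi$ is \'etale where the eigenvalues are distinct. So $\mathcal{U}$ is Zariski open. To see that it is non-empty, let $\Phi$ be the $(r-1)$-st symmetric power of a Fuchsian representation in $SL(2,\R)$. The attracting fixed point $\gamma^+$ of $\gamma$ has stabilizer $\langle\gamma\rangle$, so the images of the points $\sigma\gamma^+$ on the Veronese curve form a spanning family. Hence $\mathcal{U}$ is dense.

The same argument applies to any Hitchin representation. By Labourie \cite{Lab}, $\Phi(\gamma)$ then has distinct eigenvalues, and there is an equivariant map $\partial_\infty\Pi\to\mathbb{P}(\R^r)$ that takes any $r$ distinct points to independent lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min} (1)]
For $r=1$ use the zero section, so assume $r\geq2$. For $g=0$, let $f>0$ be a Morse function on $S^2$ with two critical points. The $1$-jets of $f,2f,\dots,rf$ form a weave with $r(r-1)$ chords, augmented by $\bigoplus_j\C_{\{z>jf\}}$. For $g\geq2$ and $r\geq3$, use Theorem \ref{thm:two}.

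In the remaining cases $g\geq 1$ and $c_g(r)=r-1$, and we use Proposition \ref{prop:points}. An equivariant family is now determined by an arbitrary line, so the existence of a spanning family is an open condition on $\Phi$. To see that it can be satisfied, choose a representation $\Pi\to GL(2,\C)$ that acts faithfully on $\mathbb{P}^1$. Some point of $\mathbb{P}^1$ has trivial stabilizer, and the image of its orbit on the Veronese curve is a spanning family for the $(r-1)$-st symmetric power.
\end{proof}

The definition of an augmented Legendrian makes sense over a base of any dimension, and we record the following consequence.

\begin{corollary}\label{cor:higher}
For $g\geq2$ and $k\geq1$, there are augmented Legendrians in $J^1(M\times S^k)$ with exactly four Reeb chords and any rank $r\geq2$.
\end{corollary}

\begin{proof}
Let $f$ be a Morse function on $S^k$ with two critical points. Pull back $(\Lambda_r,F)$ along the submersion $(x,w,z)\mapsto(x,e^{-f(w)}z)$. Height differences are multiplied by $e^{f(w)}$, so the new chords correspond to pairs consisting of a chord of $\Lambda_r$ and a critical point of $f$.
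\end{proof}

\section{Abelianization for closed surfaces}\label{sec:ab}

In this final section we show that the sheaves constructed on $\Lambda_r$ are determined by their microlocal monodromies, and we deduce Theorem \ref{thm:ab}. Let $Z\subset\widehat{\mathcal{M}}$ be the open set of pairs $(\Phi,P)$ that give a spanning family. It is non-empty, since symmetric powers of Fuchsian representations are irreducible. Write $F_{\Phi,P}$ for the sheaf from Proposition \ref{prop:voronoi}. The pair $(\Phi,P)$ can be recovered from it up to conjugation.

\begin{proposition}\label{prop:inj}
Let $F=F_{\Phi,P}$ and $F'=F_{\Phi',P'}$ come from points of $Z$. If the rank one local system $\muhom(F,F')$ on $\Lambda_r$ is trivial, then $F\cong F'$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Show that $Q(F',F)=0$.

By Propositions \ref{prop:action} and \ref{prop:curve}, this complex is built from one generator of degree $0$, the maximum, and one of degree $1$, the saddle. So it suffices to show that $H^0Q(F',F)=\Hom(F',F^\perp)$ vanishes. Note that $F'$ and $F^\perp=\bL_F/F$ are sheaves in degree $0$. Let $\phi:F'\to F^\perp$ be a morphism.

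On the region $W=\{x\in D,\ h_1(x)<z<h_2(x)\}$, the map $\phi$ is a $\gamma$-equivariant map $P'\to\C^r/P$. Along the lowest sheet over $D$ we have $\muhom(F,F')=\Hom(P,P')$, so $\gamma$ has the same eigenvalue on $P'$ as on $P$. It is a simple eigenvalue of $\Phi(\gamma)$, and hence $\phi|_W=0$.

A point where $h_r-h_1$ attains its maximum $s_0$ is the location of a chord that is a local maximum of the height difference. So there is a unique such point, it lies in the interior of $D$, and the saddle has length less than $s_0$. Take $a$ slightly less than $s_0$. The stalks of $F'$ and $T_aF^\perp$ are both non-zero only where $h_1(x)<z\leq h_r(x)-a$, and this set is contained in $W$. Thus $\phi$ lies in the kernel of
\[
\Hom(F',F^\perp)\to\Hom(F',T_aF^\perp).
\]
This kernel is the image of $H^0\operatorname{Cone}(C_0\to C_a)$. The latter group vanishes because the saddle is the only chord with action in $(0,a)$. So $\phi=0$.

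\medskip

\noindent{\bf Step 2.} Show that $C_{-\epsilon}(F,F')=0$.

This is an instance of Sabloff duality, cf. \cite{Li}. Put $G=T_{-\epsilon}F'$. Since $\RHom(\bL_F,G)=0$, the triangle (\ref{eq:perp}) gives $C_{-\epsilon}(F,F')=\RHom(F^\perp,G)[1]$. The microsupports of $F^\perp$ and $G$ are disjoint at infinity, so by \cite[Proposition 5.4.14]{KS}
\[
R\sHom(F^\perp,G)=R\sHom(F^\perp,\C)\otimes G.
\]
This complex has compact support. Verdier duality on $M\times\R$ now shows that
\[
C_{-\epsilon}(F,F')^*\cong\RHom(G,F^\perp)[2]\cong Q(F',F)[2]=0.
\]

\medskip

\noindent{\bf Step 3.} Construct the isomorphism.

By Step 2 and Proposition \ref{prop:action} (3), a trivialization of $\muhom(F,F')$ lifts to a morphism $F\to F'$. Its cone has no microsupport at infinity and vanishes for $z\ll0$, so the cone is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ab}]
The variety $\mathcal{M}$ is smooth and irreducible of dimension $2r^2(g-1)+2$, and $\widehat{\mathcal{M}}$ is an $r$-fold \'etale cover of a dense open subset of $\mathcal{M}$. This cover is connected. [Choose a surjection from $\Pi$ to the free group of rank $g$ that sends $\gamma$ to the first generator. The pairs $(\Phi,P)$ that factor through it form a non-empty open subset of the irreducible variety $\{(A_1,\dots,A_g,P)\,|\,A_1P=P\}$, and they include entire fibers of the cover.] Hence $Z$ is dense in $\widehat{\mathcal{M}}$.

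Fix a sheaf $F_*$ coming from a point of $Z$, and define the microlocal monodromy map
\[
\mu:Z\to H^1(\Lambda_r;\C^*),\qquad(\Phi,P)\mapsto\muhom(F_*,F_{\Phi,P}).
\]
This is a morphism of varieties. [Along a loop in $\Lambda_r$ that avoids the branch points, the microstalk of $F_{\Phi,P}$ is identified with a succession of lines $P_i$. At each rounded corner, one line is identified with the next by projecting along the span of the $r-1$ lower lines. So the holonomy is a product of ratios of the determinants in the spanning condition.] By Proposition \ref{prop:inj}, $\mu$ is injective. By Proposition \ref{prop:curve}, its target has dimension $2r^2(g-1)+2=\dim Z$. An injective morphism between smooth, irreducible complex varieties of the same dimension is an open embedding. Composing $\mu^{-1}$ with the degree $r$ map $\widehat{\mathcal{M}}\to\mathcal{M}$ gives the second statement.
\end{proof}

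\end{document}
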